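# Densest subgraph and dense decomposition in Õ(ε^(−3/4)) iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Ene find a $(1-\varepsilon)$-approximate densest subgraph in $O(\varepsilon^{-1}\log m)$ iterations of nearly linear time. We reduce the number of iterations to $\tilde O(\varepsilon^{-3/4})$, each with nearly linear work and polylogarithmic depth. Within the same bounds we approximate the whole dense decomposition, with relative error $\varepsilon$ at every vertex. We also give a deterministic $O(m/\varepsilon)$-time algorithm for densest subgraph, with no logarithmic factors.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and no isolated vertices. The *density* of a nonempty set $S\subseteq V$ is $|E(S)|/|S|$, and $\mathrm{OPT}$ is the maximum density.

A *fractional orientation* splits each edge $e=uv$ into shares $z_{eu},z_{ev}\ge0$ with sum $1$. The *load* of $v$ is $b_v=\sum_{e\ni v}z_{ev}$. Let $b^*$ be the unique load vector minimizing $\sum_v b_v^2$. Its entries are the *local densities*, and the classes of vertices with equal $b^*_v$ form the *dense decomposition* [DCS17, HQC22]. Throughout, $0<\varepsilon<1$, and $\tilde O$ hides a fixed power of $\log(n/\varepsilon)$.

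### Previous results

The best bounds we know for a $(1-\varepsilon)$-approximate densest subgraph are the following.

* Nguyen and Ene [NE24] use $O(\varepsilon^{-1}\log m)$ iterations, each taking $O(m\log\Delta\log(1/\varepsilon))$ time, where $\Delta$ is the maximum degree. This improved the iteration counts of [BGM14, BSW19].
* Chekuri, Quanrud and Torres [CQT22] obtain time $O(m\varepsilon^{-1}\log^2m)$ with blocking flows.
* Grigorescu and Taziki [GT26] obtain time $O(m\varepsilon^{-3}\log(1/\varepsilon))$, which is linear for fixed $\varepsilon$.

For a dense decomposition with additive error $\delta$, Nguyen and Ene obtain expected time $O(mn\log(n/\delta))$.

Both problems can also be solved exactly in sequential time $m^{1+o(1)}$ [CKL+22, HQC22]. The overhead in the known almost-linear flow algorithms is $\exp((\log m)^{\Omega(1)})$; see [KMPS26] for a recent account.

### New results

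**Theorem 1.** There is a randomized algorithm that performs $O(\varepsilon^{-3/4}\log^3(n/\varepsilon))$ iterations, each with $\tilde O(m)$ work and $\tilde O(1)$ depth, and with high probability outputs:

1. a set of density at least $(1-\varepsilon)\mathrm{OPT}$, and a fractional orientation with maximum load at most $(1+\varepsilon)\mathrm{OPT}$;
2. numbers $\hat b_v$ with $|\hat b_v-b_v^*|\le\varepsilon b_v^*$ for every $v$;
3. a partition $P_1,P_2,\dots$ of $V$ such that, for every $i$ and every $v\in P_i$,
$$\frac{|E(P_1\cup\dots\cup P_i)|-|E(P_1\cup\dots\cup P_{i-1})|}{|P_i|}\ge(1-\varepsilon)b_v^*.$$

In total it uses $\tilde O(m\varepsilon^{-3/4})$ work and $\tilde O(\varepsilon^{-3/4})$ depth.

**Theorem 2.** A set of density at least $(1-\varepsilon)\mathrm{OPT}$ can be found deterministically in time $O(m/\varepsilon)$.

To our knowledge, Theorem 1 is the first bound of the form $\tilde O(m\varepsilon^{-c})$ with $c<1$, even for the densest subgraph alone. Part 3 is the multiplicative form of the approximate decomposition in [HQC22, NE24]. Taking $\varepsilon=\Theta(\delta/\mathrm{OPT})$ gives additive error $\delta<1$ in time $\tilde O(m(\mathrm{OPT}/\delta)^{3/4})$. Theorem 2 improves all three running times listed above, and covers the range of $\varepsilon$ in which the logarithms in Theorem 1 dominate.

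Exact algorithms remain preferable for very small $\varepsilon$. In sequential time, we beat the $m^{1+o(1)}$ algorithms for $\varepsilon\ge\exp(-(\log n)^{c})$, with $c>0$ a suitable constant, but not for polynomially small $\varepsilon$. In depth, Theorem 1 is below the $\tilde O(\sqrt n)$ bound of parallel exact flow [BGJV25] down to $\varepsilon\approx n^{-2/3}$.

As in [NE24], Theorem 1 counts real arithmetic operations, including $\exp$ and $\ln$, at unit cost.

### Method and credit

We take a version of Goldberg's network [Gol84] and replace each edge by a nonlinear resistor. Section 3 solves this network to high accuracy with $\tilde O(\varepsilon^{-3/4})$ linear systems. High accuracy is needed because the densest subgraph may be a tiny part of $G$. Sections 4 and 5 read the local densities from the potentials.

Raising the resistance of congested edges and charging this to the electrical energy is an idea of Christiano et al. [CKM+11]. Mądry [Mad13, Mad16] combined it with path following, and our exponent corresponds to his $m^{3/7}$ iterations at $\varepsilon=m^{-4/7}$. Our main addition is a scheme in which every loss is proportional to the *current error* rather than to $m$. This gives linear convergence, and hence a guarantee at every vertex. Lemma 5 uses the technique, standard for elliptic equations, of testing an equation against a power of its solution. The level-set rounding is Charikar's [Cha00].

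## 2. Preliminaries

Fix an orientation $z^*$ with loads $b^*$. Shifting part of an edge toward its less loaded endpoint lowers $\sum b_v^2$. Hence:

**(F1)** If $uv\in E$ and $b_u^*>b_v^*$, then $z^*$ gives the whole edge to $v$.

Writing $b^*(S)=\sum_{v\in S}b^*_v$, we deduce:

**(F2)** $|E(S)|\le b^*(S)$ for every $S$, with equality when $S=\{v:b_v^*\ge x\}$. In particular $\max_vb_v^*=\mathrm{OPT}$.

Also $1/2\le b_v^*\le n$. For the lower bound, take an edge $uv$. Either $v$ receives at least half of it, or $u$ does, and then $b_v^*\ge b_u^*\ge1/2$ by (F1).

An *SDDM matrix* is a positive definite, symmetric, diagonally dominant matrix with nonpositive off-diagonal entries. Put $\|x\|_L=(x^\top Lx)^{1/2}$. We use the following result.

**Solver** (Peng and Spielman [PS14, Theorem 1.2]). Given an SDDM matrix $L$ with $m'$ nonzeros and condition number at most $\kappa$, a vector $a$, and $\xi\in(0,1)$, one can compute $x$ such that $\|x-L^{-1}a\|_L\le\xi\|L^{-1}a\|_L$ with probability at least $1/2$. The work is $m'\operatorname{polylog}(m'\kappa/\xi)$ and the depth is $\operatorname{polylog}(m'\kappa/\xi)$.

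We run logarithmically many copies and keep the output minimizing $x^\top Lx-2a^\top x$. With high probability all calls then succeed, and we assume this from now on.

## 3. Solving a smoothed flow network

A *network* has vertex set $W\cup\{s,t\}$, with $N=|W|\ge1$. Its edges are oriented arbitrarily and have capacities $w_e>0$ of total at most $U$, where $U\ge1$.

For potentials $y$ and an edge $e=(u,v)$, put $(\nabla y)_e=y_u-y_v$. For an edge vector $f$ and $v\in W$, put
$$(\operatorname{div}f)_v=\sum_{e\text{ out of }v}w_ef_e-\sum_{e\text{ into }v}w_ef_e,\qquad \|f\|=\sum_ew_e|f_e|.$$
Thus $\operatorname{div}f\in\mathbb R^W$ and $\|\operatorname{div}f\|_1\le2\|f\|$. Products and functions of vectors are taken entrywise.

For $0<\mu\le1/2$ define
$$\psi(x)=\operatorname{sgn}(x)\,\frac{e^{|x|}-1}{e^{|x|}-1+\mu},\qquad\text{so that}\qquad\psi'(x)=\frac{\mu e^{|x|}}{(e^{|x|}-1+\mu)^2}.$$
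This is an odd, increasing $C^1$ bijection from $\mathbb R$ to $(-1,1)$. Its derivative decreases in $|x|$. In particular $\psi'\le1/\mu$ everywhere, and $\psi'(x)\le1/2$ for $|x|\ge2$. Direct calculation gives
$$|(\ln\psi')'(x)|=1+\frac{2(1-\mu)}{e^{|x|}-1+\mu}\le1+2\sqrt{\psi'(x)/\mu}\qquad(x\ne0),\tag{1}$$
$$(1-\psi(x))(e^x-1)\le\mu\quad(x\ge0),\qquad 1-\psi(x)\le2e^{-x}\quad(x\in\mathbb R).\tag{2}$$

**Theorem 3.** Given $D\ge1$ and $\tau\in(0,1)$, one can compute $y$ with $y_s=D$, $y_t=0$ and $\|\operatorname{div}\psi(\nabla y)\|_1\le\tau$ in
$$O\!\left(\mu^{-3/4}D\sqrt{\log(2N)}\,\log\frac{U}{\mu\tau}\right)$$
steps. A step consists of one SDDM solve on the network, entrywise operations, sorting and prefix sums. The condition numbers and inverse accuracies of the solves are polynomial in $N,U,D,1/\mu,1/\tau$.

### 3.1 States and clipping

A *state* is a pair $(y,\theta)$, where $y_s=D$, $y_t=0$, and $\theta$ is an edge vector. Its *error* is
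$$\|\nabla y-\theta\|+\|\operatorname{div}\psi(\theta)\|_1.$$
It is *bounded* if all $y_v\in[-1,D+1]$ and all $|\theta_e|\le D+2$.

**Lemma 4.** Let $(y,\theta)$ be a state and $f=\psi(\theta)$. Suppose $\nu\in\mathbb R_{\ge0}^W$ satisfies
$$(\operatorname{div}f)_v\le\nu_v\ \text{ if }y_v\ge-1,\qquad(\operatorname{div}f)_v\ge-\nu_v\ \text{ if }y_v\le D+1.$$
Then sorting and prefix sums suffice to compute a bounded state of error at most $5\|\nu\|_1+9\|\nabla y-\theta\|$.

*Proof.* Put $g=\nabla y$ and $\omega=\|g-\theta\|$. Consider levels $x$ different from all $y_v$. An edge *crosses* $x$ if its endpoints lie on opposite sides of $x$. Let $\Gamma(x)$ be the sum of $w_e|f_e|$ over these edges.

Let $x\in(D,D+1)$. Summing $\operatorname{div}f$ over $\{v:y_v>x\}$ shows that the sum of $w_ef_e\operatorname{sgn}(g_e)$ over the crossing edges is at most $\|\nu\|_1$. Hence
$$\Gamma(x)\le\|\nu\|_1+2\sum_{e\text{ crosses }x,\ f_eg_e<0}w_e.$$
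An edge with $f_eg_e<0$ has $\theta_eg_e<0$. The levels it crosses therefore have measure $|g_e|\le|g_e-\theta_e|$. By averaging, some $x_+\in(D,D+1)$ has $\Gamma(x_+)\le\|\nu\|_1+2\omega$. Symmetrically, so does some $x_-\in(-1,0)$. We find both by minimizing $\Gamma$ in a sweep.

Clip $y$ to $[x_-,x_+]$, obtaining $\hat y$, and put $\hat g=\nabla\hat y$. Define $\hat\theta_e$ to be:

* $\theta_e$, if both endpoints lie between the two levels;
* $\theta_e\hat g_e/g_e$, if $e$ crosses either level;
* $0$, otherwise.

Then $\|\hat g-\hat\theta\|\le\omega$. On a crossing edge, $\psi(\hat\theta_e)$ lies between $0$ and $f_e$. So at every $v\in W$, the value $|(\operatorname{div}\psi(\hat\theta))_v|$ is at most $\nu_v$ plus the sum of $w_e|f_e|$ over the crossing edges at $v$. The total error is at most
$$\omega+\|\nu\|_1+2\Gamma(x_+)+2\Gamma(x_-)\le5\|\nu\|_1+9\omega.$$

Finally, clip $\hat\theta$ to $[-D-2,D+2]$, an interval that contains every $\hat g_e$. Moving $\hat\theta_e$ by a distance $a$ lowers the first error term by $w_ea$. It raises the second by at most $w_ea$, because $\psi'\le1/2$ outside $[-2,2]$. ∎

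### 3.2 One phase

A *phase* starts from a bounded state $(y^0,\theta^0)$ of error at most $X$, where $X\ge\mu\tau/2$. It will produce a bounded state of error at most $X/2$. Put
$$f^0=\psi(\theta^0),\qquad o=\nabla y^0-\theta^0,\qquad r=\operatorname{div}f^0.$$
Then $\|o\|+\|r\|_1\le X$ and $|o_e|\le6D$. Let $k\ge4$ be the least even integer with $2^k\ge16N$, and set
$$K=300D,\qquad M=5K\sqrt k,\qquad\gamma=\mu^{1/4}/10,\qquad T=\lceil1000M\mu^{-3/4}\rceil.$$
We will use $K\le M/10$, $\ M/T\le\gamma/100$ and $\gamma T\ge1$.

For the whole phase, fix a series resistance on each edge and a conductance to ground at each vertex of $W$:
$$R_e=\frac{|o_e|}K\le1,\qquad\sigma_v=\frac1K\Big(|r_v|+\sum_{e\ni v}w_e|o_e|+\frac XN\Big).$$
Note that $\sum_v\sigma_v\le3X/K$.

Given conductances $c_e\in(0,1/\mu]$, put $C_e=(1/c_e+R_e)^{-1}$. For $\phi\in\mathbb R^W$, extended by $\phi_s=\phi_t=0$, define edge vectors $j,d$ and a vertex vector $\zeta$ by
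$$j=cd,\qquad d+Rj=\nabla\phi+o,\qquad\zeta=\operatorname{div}j+\sigma\phi+r.\tag{3}$$
Thus $j=C(\nabla\phi+o)$. The *energy* is
$$\mathcal E_c(\phi)=\sum_ew_eC_e(\nabla\phi+o)_e^2+\sum_{v\in W}\frac{(\sigma_v\phi_v+r_v)^2}{\sigma_v}.$$
Its gradient is $2\zeta$, and the term of edge $e$ equals $w_e(c_ed_e^2+R_ej_e^2)$.

**Lemma 5.** One SDDM solve yields $\phi$ with
$$\mathcal E_c(\phi)\le KX,\qquad\mathcal E_c(\phi)\le\min\mathcal E_c+X/T,\qquad\|\zeta\|_1\le X/100,\qquad\max_e|d_e|\le M.$$

*Proof.* Since $C_eo_e^2\le K|o_e|$ and $|r_v|\le K\sigma_v$, we have $\mathcal E_c(0)\le KX$.

Let $\varphi$ be the exact minimizer. Multiply its equation $\zeta=0$ by $\varphi^{k-1}$ and sum over $W$:
$$\sum_v\sigma_v\varphi_v^k=-\sum_vr_v\varphi_v^{k-1}-\sum_ew_eC_e(\nabla\varphi+o)_e\,(\nabla(\varphi^{k-1}))_e.$$
For $e=(u,v)$, the mean value theorem gives $(\nabla(\varphi^{k-1}))_e=\beta_e(\nabla\varphi)_e$ with $0\le\beta_e\le k(\varphi_u^{k-2}+\varphi_v^{k-2})$. Also $-(x+o_e)x\le o_e^2/4$ for every real $x$. Using $\sum_{e\ni v}w_eC_eo_e^2\le K^2\sigma_v$, we obtain
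$$\sum_v\sigma_v\varphi_v^k\le K\sum_v\sigma_v|\varphi_v|^{k-1}+\frac{kK^2}4\sum_v\sigma_v\varphi_v^{k-2}.$$
Let $Y$ be the $L^k$ norm of $\varphi$ under the probability measure proportional to $\sigma$. Hölder's inequality gives $Y^2\le KY+kK^2/4$, so $Y\le K\sqrt k$. Every vertex has measure at least $1/(3N)$. Hence
$$\|\varphi\|_\infty\le(3N)^{1/k}Y\le2K\sqrt k.$$

Let $L$ be half the Hessian of $\mathcal E_c$. It is SDDM, with eigenvalues between $X/(NK)$ and $2U/\mu+3X/K$. A solve with accuracy $\xi<1$ returns $\phi$ with
$$\mathcal E_c(\phi)-\mathcal E_c(\varphi)=\|\phi-\varphi\|_L^2\le\xi^2\big(\mathcal E_c(0)-\mathcal E_c(\varphi)\big)\le\xi^2KX.$$
In particular $\mathcal E_c(\phi)\le\mathcal E_c(0)\le KX$. Since $\zeta=L(\phi-\varphi)$, we also have
$$\|\zeta\|_1^2\le\xi^2N\|L\|_2KX,\qquad\|\phi-\varphi\|_\infty^2\le\xi^2NK^2.$$
So an inverse polynomial $\xi$ gives the second and third claims, as well as $\|\phi-\varphi\|_\infty\le1$. Finally,
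$$|d_e|\le|(\nabla\phi+o)_e|\le4K\sqrt k+2+6D\le M.\qquad∎$$

**The algorithm for one phase.** Start with $y=y^0$, $\theta=\theta^0$ and $c=\psi'(\theta^0)$. Repeat the following step $T$ times.

1. Compute $\phi,d,j$ by Lemma 5, and replace $y$ by $y+\phi/T$.
2. For each edge, dropping its subscript, put
$$\delta=d/T,\qquad\iota=j/T=c\delta,\qquad\eta=c\delta^2,\qquad h=\psi'(\theta).$$
3. If $\eta>\mu/400$, call the edge *congested*, and set $\theta^+=\theta$ and $c^+=c/2$. Otherwise set
$$\theta^+=\begin{cases}\theta+\iota/h&\text{if }h\le1,\\ \psi^{-1}(\psi(\theta)+\iota)&\text{if }h>1,\end{cases}\qquad c^+=\min\{e^\gamma c,\ \psi'(\theta^+)\}.$$
4. Replace $(\theta,c)$ by $(\theta^+,c^+)$.

After the last step, apply Lemma 4.

The updates preserve $0<c\le\psi'(\theta)\le1/\mu$. By Lemma 5,
$$|\delta|\le M/T\le\gamma/100,\qquad\sum_{\text{steps}}\sum_ew_e\eta_e\le KX/T.\tag{4}$$

### 3.3 Analysis of a phase

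**Lemma 6.** For an edge that is not congested, $\theta^+$ is well defined, and
$$\Big|\ln\frac{\psi'(\theta^+)}h\Big|\le6|\delta|+6\sqrt{\eta/\mu},\qquad\Big|\theta^+-\theta-\frac\iota h\Big|+|\psi(\theta^+)-\psi(\theta)-\iota|\le\frac{18\eta}{\sqrt\mu}.$$

*Proof.* Put $x=\iota/h$. Since $c\le h$, we have $|x|\le|\delta|$ and $hx^2\le\eta$. Hence
$$\rho:=|x|\big(1+\sqrt{h/\mu}\big)\le|\delta|+\sqrt{\eta/\mu}\le1/10.$$
Move away from $\theta$ inside $I=[\theta-2|x|,\theta+2|x|]$. As long as $\psi'\le2h$, inequality (1) bounds the change in $\ln\psi'$ by
$$2|x|\big(1+2\sqrt{2h/\mu}\big)\le6\rho<\ln2.$$
By continuity, $|\ln(\psi'/h)|\le6\rho$ on all of $I$. In particular $\psi'\ge h/2$ on $I$, so $\theta^+$ exists and lies in $I$. This proves the first bound.

On $I$, both $\psi'/h$ and $h/\psi'$ are within $e^{6\rho}-1\le9\rho$ of $1$. In the second bound, one of the two terms is zero. By the mean value theorem, the other is at most $9\rho h|x|$ if $h\le1$, and at most $9\rho|x|$ if $h>1$. Finally,
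$$9\rho|x|\min\{h,1\}\le9hx^2(1+\mu^{-1/2})\le18\eta/\sqrt\mu.\qquad∎$$

Call an edge *irregular* in a step if it is congested, or if $c<h$ at the start of the step. The sums in the next two lemmas run over pairs of an edge and a step.

**Lemma 7.** $\displaystyle\sum_{\text{irregular}}w_e\le\frac{144KX}{T\mu\gamma^2}$.

*Proof.* Fix an edge, and let $\ell=\ln(\psi'(\theta)/c)\ge0$. Initially $\ell=0$. We claim that in every step
$$\ell^+\le\ell-\frac\gamma2\mathbf 1[\ell^+>0]+\frac{36\eta}{\mu\gamma}.\tag{5}$$

If the edge is congested, then $\ell^+=\ell+\ln2$, while $36\eta/(\mu\gamma)\ge0.9\ge\ln2+\gamma/2$.

Otherwise $\ell^+=\max\{0,\ \ell+\ln(\psi'(\theta^+)/h)-\gamma\}$. Now (5) follows from Lemma 6, because $6|\delta|\le\gamma/4$ and $6\sqrt{\eta/\mu}\le\gamma/4+36\eta/(\mu\gamma)$.

Summing (5) shows that at most $72(\mu\gamma^2)^{-1}\sum_{\text{steps}}\eta$ steps end with $\ell>0$. An irregular step starts or ends with $\ell>0$, so there are at most twice as many irregular steps. Multiply by $w_e$, sum over the edges, and use (4). ∎

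**Lemma 8.** $\displaystyle\sum_{\text{congested}}w_e\eta_e\le\frac{8\gamma KX}T$.

*Proof.* Let $\mathcal E_i\le KX$ be the energy of the vector $\phi$ computed in step $i$, and put $\mathcal E_{T+1}=0$. Let $H_i$ be the sum of $w_ec_ed_e^2$ over the edges congested in step $i$. By Cauchy–Schwarz,
$$\frac{(d+Rj)^2}{1/c^++R}\le c^+d^2+Rj^2.$$
We have $c^+=c/2$ on congested edges and $c^+\le e^\gamma c$ on the others. Thus $\mathcal E_{c^+}(\phi)\le e^\gamma\mathcal E_i-H_i/2$. By Lemma 5,
$$\mathcal E_{i+1}\le e^\gamma\mathcal E_i-H_i/2+X/T.$$
This also holds for $i=T$, since energies are nonnegative. Summing over $i$ and using $e^\gamma-1\le2\gamma$ gives
$$\tfrac12\sum_iH_i\le KX+2\gamma TKX+X\le4\gamma TKX.$$
The sum in the lemma equals $T^{-2}\sum_iH_i$. ∎

**Proof of Theorem 3.** For each edge and step, define the *defects*
$$p=\delta-(\theta^+-\theta),\qquad q=\iota-(\psi(\theta^+)-\psi(\theta)).$$
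On a congested edge, $|p|\le M/T$ and $|q|=\sqrt{c\eta}\le\sqrt{\eta/\mu}\le20\eta/\mu$. On any other edge, Lemma 6 gives
$$|p|+|q|\le|\delta|(1-c/h)+18\eta/\sqrt\mu.$$
The first term on the right is at most $M/T$, and it vanishes unless the edge is irregular. By (4) and Lemmas 7 and 8,
$$\sum_{\text{steps}}(\|p\|+\|q\|)\le KX\left(\frac{18}{T\sqrt\mu}+\frac{144M}{T^2\mu\gamma^2}+\frac{160\gamma}{T\mu}\right)\le\frac X{100}.\tag{6}$$
Indeed, the three terms contribute at most $0.0018X$, $0.0015X$ and $0.0016X$. Balancing the last two is what determines the exponent $3/4$.

Let $(y,\theta)$ be the state after $T$ steps, and let $f=\psi(\theta)$. Let $\bar p,\bar q$ be the sums of the defects, and let $\bar\zeta$ be the average of the vectors $\zeta$. Averaging (3) over the steps cancels the initial errors $o$ and $r$:
$$\nabla y-\theta=\bar p+R(f-f^0+\bar q),\qquad\operatorname{div}f=-\sigma(y-y^0)-\operatorname{div}\bar q+\bar\zeta.$$
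Since $|f-f^0|\le2$ and $R\le1$, the first identity and (6) give
$$\|\nabla y-\theta\|\le X/100+2X/K\le0.02X.$$
Since every $y^0_v$ lies in $[-1,D+1]$, the second identity shows that Lemma 4 applies with
$$\nu=(D+2)\sigma+|\operatorname{div}\bar q|+|\bar\zeta|,\qquad\|\nu\|_1\le(0.03+0.02+0.01)X.$$
It returns a bounded state of error at most $5(0.06X)+9(0.02X)<X/2$.

Start with $y=0$ on $W$ and $\theta=\nabla y$. This state is bounded and has error at most $2U$. After $\lceil\log_2(4U/(\mu\tau))\rceil$ phases the error is at most $\mu\tau/2$. Since $\psi$ is $(1/\mu)$-Lipschitz,
$$\|\operatorname{div}\psi(\nabla y)\|_1\le\|\operatorname{div}\psi(\theta)\|_1+(2/\mu)\|\nabla y-\theta\|\le\tau.\qquad∎$$

## 4. A threshold test

Return to $G$, and write $\deg_B(v)$ for the number of neighbors of $v$ in $B$. A *test* takes $\mu\in(0,1/2]$, a threshold $\lambda\in[1/4,2n]$, and disjoint sets $A,W\subseteq V$ with $W\neq\emptyset$, such that
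$$b_v^*\ge\lambda\ \text{ on }A,\qquad b_v^*\le\lambda\ \text{ outside }A\cup W.$$

Build a network on $W\cup\{s,t\}$ as follows, omitting edges of capacity zero.

* Each edge of $G[W]$ has capacity $1/2$.
* Each $v\in W$ is joined to $s$ with capacity $a_v=\deg_A(v)+\frac12\deg_W(v)$.
* Each $v\in W$ is joined to $t$ with capacity $\lambda$.

Note that $\sum_va_v\le m$. Apply Theorem 3 with $D=2\ln(20m/\mu)$ and $\tau=\mu/8\le\mu\lambda/2$. This takes $O(\mu^{-3/4}\log^{5/2}(n/\mu))$ steps on a network of size $O(\sum_{v\in W}\deg v)$. Call $v\in W$ *high* if $y_v\ge D/2$, and *low* otherwise.

**Lemma 9.** Let $S^\circ=\{v\in V:b_v^*\ge e^{2\mu}\lambda\}$.

**(a)** Every high vertex has $b_v^*\ge e^{-2\mu}\lambda$.

**(b)** Every low vertex has $b_v^*<e^{2\mu}\lambda$.

**(c)** If $A\subseteq S^\circ$, a sweep over $y$ finds a set $S$ with $S^\circ\subseteq S\subseteq A\cup W$ and
$$|E(S)|-|E(S^\circ)|\ge e^{-2\mu}\lambda\,|S\setminus S^\circ|.$$

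**(d)** If $W=V$ and all vertices are low, then $y$ yields a fractional orientation with all loads at most $(1+\mu)\lambda$.

*Proof.* For $e=uv\in E(W)$ put $z_{ev}=(1+\psi(y_u-y_v))/2$. This is a fractional orientation of $G[W]$. For $v\in W$ put $b_v=\deg_A(v)+\sum_{e\in E(W),\,e\ni v}z_{ev}$. Expanding the divergence at $v$ gives
$$b_v=\lambda\psi(y_v)+a_v\big(1-\psi(D-y_v)\big)-(\operatorname{div}\psi(\nabla y))_v.$$
By (2),
$$(1-\mu/2)\lambda-2\lambda e^{-y_v}\le b_v\le(1+\mu/2)\lambda+2a_ve^{y_v-D},\tag{7}$$
$$z_{eu}\,(e^{y_u-y_v}-1)\le\mu/2\qquad\text{for }e=uv\text{ with }y_u\ge y_v.\tag{8}$$

*Part (d).* At a low vertex, the last term of (7) is at most $\mu/10\le\mu\lambda/2$.

*Part (b).* Let $Q'=W\cap S^\circ$ and $\omega'_v=e^{D-y_v}$. Put
$$\Omega'=\sum_{v\in Q'}\omega'_v,\qquad\Lambda'=\sum_{v\in Q'}\omega'_v\deg_A(v)+\sum_{uv\in E(Q')}\max\{\omega'_u,\omega'_v\}.$$
By (F1), $z^*$ gives $Q'$ no share of any edge with an endpoint outside $A\cup Q'$. Hence $e^{2\mu}\lambda\Omega'\le\sum_{v\in Q'}\omega'_vb_v^*\le\Lambda'$.

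By (8), $z_{eu}\omega'_u+z_{ev}\omega'_v\ge(1-\mu/2)\max\{\omega'_u,\omega'_v\}$ on every edge of $G[W]$. Together with (7), this gives
$$(1-\mu/2)\Lambda'\le\sum_{v\in Q'}\omega'_vb_v\le(1+\mu/2)\lambda\Omega'+2m.$$
Since $(1-\mu/2)e^{2\mu}\ge1+\mu$, we get $\Omega'\le4m/(\mu\lambda)\le16m/\mu<e^{D/2}$. So every vertex of $Q'$ is high.

*An inequality for (a) and (c).* Put $\omega_v=\exp(\min\{y_v,D/2\})$. For $Q\subseteq W$, let $B=(A\cup W)\setminus Q$ and
$$\Omega=\sum_{v\in Q}\omega_v,\qquad\Lambda=\sum_{v\in Q}\omega_v\deg_B(v)+\sum_{uv\in E(Q)}\min\{\omega_u,\omega_v\}.$$
By (8), $z_{eu}\omega_u+z_{ev}\omega_v\le(1+\mu/2)\min\{\omega_u,\omega_v\}$. Together with (7), this gives
$$(1+\mu/2)\Lambda\ge\sum_{v\in Q}\omega_vb_v\ge(1-\mu/2)\lambda\Omega-2\lambda n.$$
If $Q$ contains a high vertex, then $\Omega\ge20m/\mu\ge4n/\mu$, and therefore
$$\Lambda\ge\frac{1-\mu}{1+\mu/2}\,\lambda\Omega\ge e^{-2\mu}\lambda\Omega.\tag{9}$$

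*Part (a).* Take $Q=\{v\in W:b_v^*<e^{-2\mu}\lambda\}$, and suppose it is nonempty. By (F1), $z^*$ gives every edge between $Q$ and $B$ to $Q$. Hence $\Lambda\le\sum_{v\in Q}\omega_vb_v^*<e^{-2\mu}\lambda\Omega$. By (9), $Q$ has no high vertex.

*Part (c).* For $0<x\le e^{D/2}$ let $S(x)=A\cup\{v\in W:\omega_v\ge x\}$. Since $S^\circ\subseteq A\cup W$, part (b) shows that every $S(x)$ contains $S^\circ$. Among these sets, output one maximizing $F(S)=|E(S)|-e^{-2\mu}\lambda|S|$. Comparing them only requires the edges at $W$.

It remains to find $x$ with $F(S(x))\ge F(S^\circ)$. Take $Q=W\setminus S^\circ$, so that $B=S^\circ$. If $Q$ has no high vertex, then $S(e^{D/2})=S^\circ$. Otherwise, by (9),
$$\int_0^{e^{D/2}}\big(F(S(x))-F(S^\circ)\big)\,dx=\Lambda-e^{-2\mu}\lambda\Omega\ge0.\qquad∎$$

## 5. Proof of Theorem 1

**Local densities.** Let $\beta_v=\ln b_v^*$, which lies in $J=[-\ln2,\ln n]$. We maintain estimates $x_v$ and a radius $r$ with $|x_v-\beta_v|\le r$ for all $v$. Initially $x_v=0$ and $r=\ln(2n)$.

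One round halves $r$ as follows. Put $\mu=\min\{r/8,1/2\}$. For every $k\in\frac r2\mathbb Z\cap J$, run the test with
$$\lambda=e^k,\qquad A=\{v:x_v>k+r\},\qquad W=\{v:|x_v-k|\le r\},$$
provided $W$ is nonempty. These inputs satisfy the hypotheses of Section 4. Each vertex lies in at most five sets $W$. So the networks can be listed by sorting, have total size $O(m)$, and can be processed simultaneously.

For every vertex $v$ and every $k\in\frac r2\mathbb Z$, we now know one of the two statements
$$\beta_v\ge k-r/4,\qquad\beta_v\le k+r/4.$$
If $v$ was tested at $k$, this comes from Lemma 9(a,b). Otherwise it comes from $\beta_v\in J\cap[x_v-r,x_v+r]$. The first statement is known for $k<x_v-r$, and the second for $k>x_v+r$. So among $O(1)$ grid points we find $k$ such that the first holds at $k$ and the second at $k+r/2$. The new estimate $x_v=k+r/4$ has error at most $r/2$.

Stop when $r\le\varepsilon/10$. Then $\hat b_v=e^{x_v}$ satisfies part 2. From now on let $\mu=\varepsilon/10$, so that $|x_v-\beta_v|\le\mu$.

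**The partition.** For $k\in6\mu\mathbb Z$ define
$$A_k=\{v:x_v>k+3\mu\},\qquad W_k=\{v:k-3\mu<x_v\le k+3\mu\},\qquad S_k^\circ=\{v:\beta_v\ge k+2\mu\}.$$
The sets $W_k$ partition $V$, and $A_k\subseteq S_k^\circ\subseteq A_k\cup W_k$. If $W_k\ne\emptyset$, then $\lambda=e^k$ lies in $[1/4,2n]$ and $(\lambda,A_k,W_k)$ is a valid input to the test. In this case let $S_k$ be the set from Lemma 9(c). If $W_k=\emptyset$, put $S_k=A_k=S_k^\circ$. The sets are nested:
$$S_{k+6\mu}\subseteq A_{k+6\mu}\cup W_{k+6\mu}=A_k\subseteq S_k^\circ\subseteq S_k.$$

Output the nonempty differences $S_k\setminus S_{k+6\mu}$ in decreasing order of $k$. A vertex of $W_k$ lies in the difference indexed by $k$ or by $k-6\mu$, according to its own test. So the sets $S_k$ need not be written out.

By Lemma 9(c) and (F2),
$$|E(S_k)|-|E(S_{k+6\mu})|\ge e^{k-2\mu}|S_k\setminus S_k^\circ|+b^*(S_k^\circ\setminus S_{k+6\mu})\ge e^{k-2\mu}|S_k\setminus S_{k+6\mu}|.$$
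Every $v\notin S_{k+6\mu}$ lies outside $S^\circ_{k+6\mu}$, so $b_v^*<e^{k+8\mu}$. Since $e^{-10\mu}\ge1-\varepsilon$, part 3 follows.

For the first nonempty difference we have $S_{k+6\mu}=\emptyset$, so $\mathrm{OPT}<e^{k+8\mu}$. Hence $P_1$ has density at least $(1-\varepsilon)\mathrm{OPT}$.

**The orientation.** Run one more test, with $A=\emptyset$, $W=V$ and $\lambda=\exp(\max_vx_v+4\mu)$. Then $e^{3\mu}\mathrm{OPT}\le\lambda\le e^{5\mu}\mathrm{OPT}$. By Lemma 9(a) no vertex is high. Lemma 9(d) gives loads at most $e^{6\mu}\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}$. This completes part 1.

**Cost.** An iteration is one step of Theorem 3, performed simultaneously on networks of total size $O(m)$. By the solver of Section 2, it takes $\tilde O(m)$ work and $\tilde O(1)$ depth. The sum of $\mu^{-3/4}$ over all rounds is $O(\varepsilon^{-3/4}+\log\log(2n))$. So there are $O(\varepsilon^{-3/4}\log^3(n/\varepsilon))$ iterations. ∎

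## 6. Proof of Theorem 2

We combine push–relabel [GT88] with scaling. Reading a dense set from distance levels follows the approach of [CQT22], and restricting to a core is also used in [GT26]. The notation in this section is independent of Sections 3–5.

**Preprocessing.** Repeatedly delete a vertex of minimum degree, and let $\kappa$ be the largest degree seen at a deletion. This takes $O(m)$ time. It gives an orientation with loads at most $\kappa$, and a subgraph of minimum degree $\kappa$. Hence $\kappa/2\le\mathrm{OPT}\le\kappa$.

A densest subgraph has minimum degree at least $\mathrm{OPT}$. So we may repeatedly delete vertices of degree below $\kappa/2$ from $G$ without changing $\mathrm{OPT}$. We may therefore assume $\kappa n\le4m$.

**Scaling.** We maintain integers $h\le k$, together with a distribution of $k$ tokens of each edge between its two endpoints. Every vertex holds at most $h\kappa$ tokens. This implies $\mathrm{OPT}\le h\kappa/k$, and hence $h\ge k/2$. Initially $h=k=4$.

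**Lemma 10.** In $O(km)$ time one can either redistribute the tokens so that every vertex holds at most $\Lambda=(h-1)\kappa$, or find a set of density at least $(h-2)\kappa/k$.

*Proof.* Give each vertex a label $\ell_v=0$. A vertex is *overloaded* if it holds more than $\Lambda$ tokens. An edge $uv$ is *usable at $v$* if $v$ holds one of its tokens and $\ell_u<\ell_v$. While some vertex is overloaded, start a walk there. At the current vertex $v$:

* If an edge $uv$ is usable, move one of its tokens to $u$. Continue at $u$ if it is now overloaded, and otherwise end the walk.
* If no edge is usable, increase $\ell_v$ by one.

Abort as soon as $L=\sum_v\ell_v$ reaches $(k-1)n$. If we never abort, we obtain the first outcome.

Both operations preserve two invariants. If $v$ holds a token of $uv$, then $\ell_v\le\ell_u+1$. If $\ell_v>0$, then $v$ holds at least $\Lambda$ tokens.

Let $S_j=\{v:\ell_v\ge j\}$ for the final labels. The invariants give $k|E(S_{j-1})|\ge\Lambda|S_j|$ for $j\ge1$. Therefore
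$$\sum_{j\ge0}|E(S_j)|\ge\Lambda L/k,\qquad\sum_{j\ge0}|S_j|=L+n.$$
If we abort, some $S_j$ has density at least $(1-1/k)\Lambda/k\ge(h-2)\kappa/k$. Bucket sorting finds it in $O(m+kn)$ time.

We next count the moves. A completed walk lowers the load of its starting vertex by one, and does not increase the overload of any vertex. So each vertex starts at most $\kappa$ walks. Every move goes to a lower label. The number of moves in a walk is therefore at most its starting label plus the number of relabelings during the walk. The total is at most $(\kappa+1)L=O(km)$.

It remains to find usable edges. Each vertex keeps a linked list of the edges of which it holds a token. Whenever $v$ is relabeled, we copy this list and then scan the copy, discarding each edge once it is unusable. An unusable edge stays unusable until $v$ is relabeled again, because labels only increase and tokens arrive only from higher labels. The copy made when $v$ receives label $j$ lies in $E(S_{j-1})$. So all copies together have length at most
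$$2\sum_{j\ge0}|E(S_j)|\le2\kappa(L+n)=O(km).\qquad∎$$

Apply Lemma 10 repeatedly, decreasing $h$ by one each time the first outcome occurs. When the second outcome occurs, restore the previous distribution. If $k\ge4/\varepsilon$, output the set found. Its density is at least $\mathrm{OPT}-2\kappa/k\ge(1-\varepsilon)\mathrm{OPT}$. Otherwise double $k$, $h$ and all token counts, and continue.

Whenever a new value of $k$ begins, we have $\mathrm{OPT}\ge(h-4)\kappa/k$. Since $\mathrm{OPT}\le h\kappa/k$ always holds, Lemma 10 is called at most five times for each $k$. The values of $k$ double and never exceed $8/\varepsilon$, so the total time is $O(m/\varepsilon)$. ∎
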